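# A Short Proof of the Coding Theorem for Side Information That May Be Delayed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simeone and Permuter studied the compression of a hidden Markov source for a decoder whose side information may arrive late. They found the lossless rate for every delay, and a rate-distortion region that is achievable for every delay and optimal for delays zero and one. This note proves these results in full from two elementary lemmas. The first is a symmetry argument for random look-up tables and gives all the direct parts. The second is a telescoping sum and gives all the converses. The proof needs no demultiplexing, typical sequences, auxiliary codebook, time-sharing between corner points, or convexity.

**Index Terms:** Rate-distortion region, hidden Markov model, delayed side information, successive refinement.

## I. Introduction

Suppose that a sensor records a quantity $Y_1,\dots,Y_n$ together with a processed version $X_1,\dots,X_n$, and describes them to a receiver at rate $R$. The receiver also observes $Y$, but it must produce its estimates one at a time. When the $i$th estimate is due, it may have seen $Y$ up to time $i$, or only up to time $i-d$. The sensor does not know which. In the first case the receiver also gets a second message, of rate $\Delta R$.

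For hidden Markov sources, the main theorem of Simeone and Permuter [1, Proposition 4] gives a set of sufficient rate pairs $(R,\Delta R)$, and shows that this set is exact when $d\le1$. A companion result [1, Proposition 1] solves the lossless problem for every $d$. We give a short common proof of both.

### A. Preliminary Considerations and Related Work

For memoryless sources, side information that may be absent was treated by Kaspi [2], causal side information by Weissman and El Gamal [3], and successive refinement versions by Maor and Merhav [4]. For sources with memory and one decoder, delayed observations were studied in [5]–[7], where the general formulas are multi-letter. We know of no proof of the two-decoder theorem other than that of [1].

That proof sorts the time indices by a context known to the decoder. It controls the random length and the statistics of each resulting subsequence, compresses each one by typicality, and restores the order at the decoder. A second layer sorts again, by a partition that depends on the first codeword. The full region takes a further layer for an auxiliary variable, followed by time-sharing between two corner points. The lossless and lossy converses are separate calculations.

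The ingredients used here are classical.

- Our tables are Shannon strategies [8], or code trees [6] that depend only on the current context. Simeone [9] uses concatenated random code trees for sources with in-block memory. It is noted in [1, Remark 6] that code trees, with an extended notion of typicality, would also give the lossless direct part.
- The change of measure in Lemma 1 goes back to Shannon [10]; see also [11, Sec. 9.3]. Its symmetry step is a standard leave-one-out argument, close to the rank analysis of Elkayam and Feder [12]. Other methods that avoid typicality appear in [13], [14] and, for successive refinement, [15].
- Lemma 2 is a chain rule of the directed-information kind [16]. The order in which it reveals the source comes from [1, Appendix A], and our contexts are also those of [1].

### B. Contributions

The simplification comes from three choices.

- We state the covering step for an *arbitrary* high-probability property of the whole block (Lemma 1, Sec. III). The block is never split, and lossless coding becomes a special case.
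- We apply this step to the second layer first (Sec. IV). "Some second-layer table succeeds" is then just another property for the first layer to preserve. Nothing has to be proved about the statistics of a selected codeword.
- We obtain all three converse bounds from one inequality (Lemma 2, Appendices A and B).

Propositions 1–4 are numbered as in [1].

## II. System Model

All alphabets are finite. The process $(Y_i)_{i\in\mathbb Z}$ is a stationary ergodic Markov chain with marginal $\pi$ and $k$-step transition probabilities $w_k$. Here $w_0$ is the identity (see Sec. V-A). The process $(X_i)$ is the output of a memoryless channel $q(x|y)$ with input $(Y_i)$. We fix a delay $d\ge0$ and distortion measures $\rho_j(x,y,z_j)\in[0,\rho_{\max}]$, $j=1,2$.

A code of length $n$ and rates $R,\Delta R\ge0$ maps $(X^n,Y^n)$ to messages $M$ and $M_\Delta$, which take at most $\lceil2^{nR}\rceil$ and $\lceil2^{n\Delta R}\rceil$ values. At time $i$:

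- decoder 1 outputs a function $\hat Z_{1i}$ of $(M,Y^{i-d})$;
- decoder 2 outputs a function $\hat Z_{2i}$ of $(M,M_\Delta,Y^i)$.

A rate pair is *achievable* if, for each $\epsilon>0$ and all large $n$, some code with these rates satisfies

$$\frac1n\sum_{i=1}^n \mathrm E\,\rho_j(X_i,Y_i,\hat Z_{ji})\le D_j+\epsilon,\qquad j=1,2. \tag{1}$$

The closure of the set of achievable pairs is $\mathcal R_d(D_1,D_2)$. The infimum of the achievable $R$ is denoted by $R_d(D_1,D_2)$ when $\Delta R=0$. It is denoted by $R_d(D_1)$ when decoder 2 is ignored, that is, when $D_2=\rho_{\max}$.

*Standard facts.* Besides the basic rules for entropy and Fano's inequality, we use only the following textbook facts [17]. Stationarity and ergodicity are preserved by taking a sliding-window function of a process, and by adjoining its output through a memoryless channel. Time averages of a stationary ergodic finite-valued process converge in probability to their mean.

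*Initial symbols.* In the direct parts we let every terminal know $(X_i,Y_i)$ for $1-d\le i\le0$. To justify this, regard positions $1-d,\dots,n$ as one block of length $n+d$, and send its first $d$ pairs uncoded as a header of $M$. This costs $O(1)$ bits and $O(1/n)$ in distortion.

*Notation.* We write $X_a^b=(X_a,\dots,X_b)$, which is empty if $a>b$, and $X^b=X_1^b$. Logarithms are binary, and $H_b$ is the binary entropy function.

## III. Point-to-Point Model

### A. Lossless Compression

**Proposition 1.** *Let $\rho_1(x,y,z)=1(x\ne z)$. Then, for every $d\ge0$,*

$$R_d(0)=H(X_{d+1}\mid X_2^d,Y_1).$$

*Remark 1.* Define

$$C_i=(Y_{i-d},X_{i-d+1}^{i-1}). \tag{2}$$

By stationarity, the stated rate equals $H(X_i|C_i)$ for every $i$. For $d\le1$ we have $C_i=Y_{i-d}$.

The direct part is proved next, and the converse in Appendix A.

### B. Proof of Achievability for Proposition 1

A *table* $t$ assigns a symbol $t_i(s)$ to each time $i\in\{1,\dots,n\}$ and each context $s$. Reading it along a sequence of contexts gives the word

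$$t(s^n)=(t_1(s_1),\dots,t_n(s_n)).$$

A decoder that knows $t$ needs only the current context to output the current symbol.

**Lemma 1.** *Let $(A_i)$ be stationary and ergodic, let the context $S_i$ be a fixed function of $A_i$, and let $(Z_i)$ be the output of a memoryless channel $p(z|a)$ with input $(A_i)$. Let $r>I(A_1;Z_1|S_1)$, and let $F_n$ be any sets with*

$$\Pr[(A^n,Z^n)\in F_n]\to1 .$$

*Then there are lists $\mathcal L_n$ of at most $2^{nr}$ tables such that*

$$\Pr[(A^n,t(S^n))\in F_n\text{ for some }t\in\mathcal L_n]\to1 .$$

*Proof.* Let $p(z|s)$ be the law of $Z_i$ given $S_i=s$, chosen arbitrarily if $s$ has probability zero. Put $N=\lfloor2^{nr}\rfloor$. Independently of $(A^n,Z^n)$, draw tables $t^{(0)},\dots,t^{(N)}$ with all entries independent and $t_i^{(m)}(s)\sim p(\cdot|s)$. Tables $1,\dots,N$ form the list, and table $0$ serves only for comparison.

Call a word $z^n$ *good* if $(A^n,z^n)\in F_n$. Let $\mathcal E$ be the event that no table in the list gives a good word. The $N+1$ events "table $m$ is the only one that gives a good word" are disjoint and equally likely. Hence

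$$\Pr[\mathcal E,\ t^{(0)}(S^n)\text{ is good}]\le\frac1{N+1}\le2^{-nr}. \tag{3}$$

Now condition on $A^n$ and the list. This determines $\mathcal E$ and the set of good words. The conditional probabilities that $Z^n$ and $t^{(0)}(S^n)$ equal a word $z^n$ are in the ratio

$$L(z^n)=\prod_{i=1}^n\frac{p(z_i|A_i)}{p(z_i|S_i)}.$$

Almost surely, the denominator is positive whenever the numerator is. Choose $\gamma$ with $I(A_1;Z_1|S_1)<\gamma<r$. Summing over the good words with $L\le2^{n\gamma}$, averaging, and using (3), we get

$$\Pr[\mathcal E,\ Z^n\text{ is good},\ L(Z^n)\le2^{n\gamma}]\le2^{n\gamma}2^{-nr}.$$

Therefore

$$\Pr[\mathcal E]\le\Pr[Z^n\text{ is not good}]+\Pr[L(Z^n)>2^{n\gamma}]+2^{-n(r-\gamma)}.$$

The first term tends to zero by hypothesis. So does the second, because $\frac1n\log L(Z^n)$ is an ergodic time average with mean $I(A_1;Z_1|S_1)<\gamma$. For each $n$, fix a list that does at least as well as the average. ∎

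*Proof of Proposition 1 (achievability).* Apply Lemma 1 with $A_i=(X_i,C_i)$, $S_i=C_i$, $Z_i=X_i$, and $F_n=\{z^n=x^n\}$. For any $r>H(X_i|C_i)$, with probability tending to one, some table in a list of at most $2^{nr}$ satisfies $t(C^n)=X^n$. The encoder sends the index of such a table, or any index if there is none.

At time $i$ the decoder forms the context (2), using its earlier outputs in place of the past symbols of $X^n$, and outputs the corresponding entry of $t$. If $t(C^n)=X^n$, then by induction on $i$ every context and every output is correct. Thus even the block error probability tends to zero. ∎

### C. Lossy Compression

From now on, single-letter quantities refer to a law

$$\pi(\tilde y)\,w_d(y|\tilde y)\,q(x|y)\,p(z_1,z_2|x,y,\tilde y), \tag{4}$$

whose last factor is called the *test channel*. Thus $(X,Y,\tilde Y)$ is distributed as $(X_i,Y_i,Y_{i-d})$. The variable $\tilde Y$ is written $Y_d$ in [1]. Put

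$$I_1=I(XY;Z_1|\tilde Y),\qquad I_2=I(X;Z_2|Y\tilde YZ_1).$$

**Proposition 2.** *For every $d\ge0$, the minimum of $I_1$ over test channels with $\mathrm E\rho_1(X,Y,Z_1)\le D_1$ is an achievable rate for decoder 1 alone. It equals $R_d(D_1)$ if $d\in\{0,1\}$.*

This is a special case of the result in the next section.

## IV. When the Side Information May Be Delayed

Call a test channel *admissible* if $\mathrm E\rho_j(X,Y,Z_j)\le D_j$ for $j=1,2$. We state the case of one message first, and then the main theorem.

**Proposition 3.** *For every $d\ge0$, the minimum over admissible test channels of*

$$I_1+I_2=I(Y;Z_1|\tilde Y)+I(X;Z_1Z_2|Y\tilde Y) \tag{5}$$

*is an achievable rate with $\Delta R=0$. It equals $R_d(D_1,D_2)$ if $d\in\{0,1\}$.*

The identity (5) is the chain rule.

**Proposition 4.** *Let $\mathcal R_d^{(a)}(D_1,D_2)$ consist of the nonnegative pairs $(R,\Delta R)$ for which*

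$$\begin{aligned}R&\ge I(Y;Z_1|\tilde Y)+I(X;Z_1U|Y\tilde Y),\\ R+\Delta R&\ge I(Y;Z_1|\tilde Y)+I(X;Z_1Z_2U|Y\tilde Y)\end{aligned}$$

*for some admissible test channel $p(z_1,z_2,u|x,y,\tilde y)$ with an extra output $U$. Then*

$$\mathcal R_d^{(a)}(D_1,D_2)\subseteq\mathcal R_d(D_1,D_2)$$

*for every $d\ge0$, with equality if $d\in\{0,1\}$.*

*Remark 2.* Replacing $U$ by a constant changes neither distortion and increases neither bound. So $\mathcal R_d^{(a)}(D_1,D_2)$ is the set of nonnegative pairs that satisfy

$$R\ge I_1,\qquad R+\Delta R\ge I_1+I_2 \tag{6}$$

for some admissible law (4). We work with this form. The converse is in Appendix B.

### A. Proof of Achievability for Propositions 2–4

Fix an admissible test channel, a pair satisfying (6), and $\delta,\epsilon>0$. Pass $A_i=(X_i,Y_i,Y_{i-d})$ through the test channel, memorylessly, to obtain $(Z_{1i},Z_{2i})$. Let $F_n$ be the set of triples $(a^n,z_1^n,z_2^n)$ with

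$$\frac1n\sum_{i=1}^n\rho_j(x_i,y_i,z_{ji})\le D_j+\frac\epsilon2,\qquad j=1,2.$$

By ergodicity, $\Pr[(A^n,Z_1^n,Z_2^n)\in F_n]\to1$. We replace $Z_2^n$, and then $Z_1^n$, by words read from tables.

*Replacing $Z_2^n$.* The process $(Z_{2i})$ is the output of the memoryless channel $p(z_2|a,z_1)$ with input $(A_i,Z_{1i})$. Apply Lemma 1 to this channel, with context $(Y_{i-d},Y_i,Z_{1i})$ and sets $F_n$. The mutual information in the lemma is $I_2$, so we obtain a list of at most $2^{n(I_2+\delta)}$ tables $u$.

Let $F_n'$ be the set of pairs $(a^n,z_1^n)$ that some table in this list completes to a triple in $F_n$. The conclusion of the lemma is exactly

$$\Pr[(A^n,Z_1^n)\in F_n']\to1.$$

*Replacing $Z_1^n$.* Apply Lemma 1 again, with input $A_i$, output $Z_{1i}$, context $Y_{i-d}$, and sets $F_n'$. We obtain a list of at most $2^{n(I_1+\delta)}$ tables $t$. With probability tending to one, the two lists contain tables $t$ and $u$ for which

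$$\hat Z_{1i}=t_i(Y_{i-d}),\qquad \hat Z_{2i}=u_i(Y_{i-d},Y_i,\hat Z_{1i}) \tag{7}$$

satisfy $(A^n,\hat Z_1^n,\hat Z_2^n)\in F_n$.

*The code.* The encoder chooses such a pair of tables, or any pair if there is none. It writes the header, the index of $t$, and the index of $u$ as fixed-length binary strings, in that order. The first $\lfloor n(R+3\delta)\rfloor$ bits form $M$, and any remaining bits form $M_\Delta$.

By (6), for large $n$ the message $M$ contains the header and the index of $t$, and at most $n\Delta R$ bits remain. Each decoder can therefore evaluate its rule in (7) at time $i$. Distortions are bounded, so (1) holds for large $n$. Hence $(R+3\delta,\Delta R)$ is achievable for every $\delta>0$, which proves the inclusion in Proposition 4.

Taking $\Delta R=0$ gives the direct part of Proposition 3. Taking also $D_2=\rho_{\max}$ and $Z_2$ constant gives that of Proposition 2. ∎

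*Remark 3.* In Propositions 2 and 3 the slack $3\delta$ can be removed. If the stated rate $R$ is positive, code the first $\lfloor(1-\eta)n\rfloor$ symbols at rate $R/(1-\eta)$. This adds at most $\eta\rho_{\max}+O(1/n)$ to each distortion, and $\eta>0$ is arbitrary. If $R=0$, then $I_1=I_2=0$, so one random pair of tables in (7) reproduces the test channel exactly. Some fixed pair then gives $F_n$ at least the same probability, with no message.

## V. Examples

Two examples explain the conditions on the delay. In both, $X_i=Y_i$ is binary, $\rho_1$ is the Hamming distortion, $D_1=0$, and decoder 2 is ignored.

### A. Zero Delay

Section II of the arXiv text of [1] sets $w_0(a|b)=\pi(a)$, whereas its examples take $w_0$ to be the identity. The identity is the correct reading. For i.i.d. fair bits and $d=0$ the decoder needs no message, but a variable $\tilde Y$ independent of $Y$ would give $I_1=1$.

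The inclusion in Proposition 4 under the other reading follows from ours. If $\tilde Y$ is independent of $(X,Y)$, then $I_1\ge I(X;Z_1|Y)$ and $I_1+I_2\ge I(X;Z_1Z_2|Y)$. The right-hand sides are the bounds in (6) for $\tilde Y=Y$.

### B. Delay Two

Let $Y$ be the symmetric chain that changes state with probability $\alpha\in(0,1/2)$. Proposition 1 gives $R_2(0)=H_b(\alpha)$. On the other hand,

$$\min I_1=H(Y_3|Y_1)=H_b(2\alpha(1-\alpha))>H_b(\alpha).$$

So the equalities in Propositions 2–4 do not extend to $d=2$.

## VI. Concluding Remarks

The proof shows where each hypothesis enters. The direct parts use only stationarity and ergodicity. They hold for any jointly stationary ergodic finite-alphabet source, with $(X,Y,\tilde Y)$ distributed as $(X_i,Y_i,Y_{i-d})$. The hidden Markov structure is needed only for identity (8) below. The restriction $d\le1$ makes the context $C_i$ equal to $Y_{i-d}$ and puts $Y_i$ in the history at time $i+1$, so that the lossless converse argument also applies to the lossy problem.

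## Appendix A: Proof of Converse for Proposition 1

Define the history at time $i\ge1$ by

$$G_i=(X_{1-d}^{i-1},\,Y_{1-d}^{i-d}).$$

It contains both $C_i$ and the side information of decoder 1. Let $T$ be uniform on $\{1,\dots,n\}$ and independent of the source.

**Lemma 2.** *Let $K$ be a function of $(X^n,Y^n)$, and put $V=(K,T,G_T)$. Take either $B_i=X_i$ with any $d\ge0$, or $B_i=(X_i,Y_i)$ with $d\le1$. Then*

$$I(B_T;V|C_T)\le H(K)/n.$$

*Proof.* First,

$$H(B_i|G_i)=H(B_i|C_i)=H(B_T|C_T). \tag{8}$$

For $d\ge1$, the first equality holds because, given $Y_{i-d}$, the source after time $i-d$ is independent of the source up to that time. For $d=0$, it holds because $X_i$ is independent of all other source symbols given $Y_i$. The second equality is stationarity.

In both cases of the lemma, $G_{i+1}$ determines $(G_i,B_i)$. Since $V$ determines $C_T$, (8) gives

$$n\,I(B_T;V|C_T)=\sum_{i=1}^n I(B_i;K|G_i)\le\sum_{i=1}^n\big[H(K|G_i)-H(K|G_{i+1})\big]\le H(K).\qquad∎$$

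Now take a code satisfying (1) with Hamming distortion, $D_1=0$ and $\epsilon\le1/2$. Use Lemma 2 with $K=M$ and $B_i=X_i$. The estimate $\hat Z_{1T}$ is a function of $V$ and differs from $X_T$ with probability at most $\epsilon$. By Fano's inequality,

$$R+\frac1n\ge H(X_T|C_T)-H(X_T|V)\ge H(X_{d+1}|X_2^d,Y_1)-H_b(\epsilon)-\epsilon\log|\mathcal X|.$$

Let $n\to\infty$ and then $\epsilon\to0$. ∎

## Appendix B: Proof of Converse for Propositions 2–4

Let $d\le1$, so that $C_i=Y_{i-d}$. Given a code satisfying (1), set

$$(X,Y,\tilde Y,Z_1,Z_2)=(X_T,Y_T,Y_{T-d},\hat Z_{1T},\hat Z_{2T}).$$

By stationarity this tuple has a law of the form (4). Its expected distortions are at most $D_j+\epsilon$. We apply Lemma 2 twice, with $B_i=(X_i,Y_i)$.

With $K=M$, the estimate $Z_1$ is a function of $V$. Hence

$$R+\frac1n\ge I(XY;V|\tilde Y)\ge I_1 .$$

With $K=(M,M_\Delta)$, the estimate $Z_1$ is a function of $V$, and $Z_2$ is a function of $(V,Y)$. Hence, by (5),

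$$\begin{aligned}R+\Delta R+\frac2n&\ge I(Y;V|\tilde Y)+I(X;V|Y\tilde Y)\\&\ge I(Y;Z_1|\tilde Y)+I(X;Z_1Z_2|Y\tilde Y)=I_1+I_2 .\end{aligned}$$

Given a point of $\mathcal R_d(D_1,D_2)$, choose codes whose rates tend to it, with $n\to\infty$ and $\epsilon\to0$. Their laws (4) lie on one fixed finite alphabet, so a subsequence converges. By continuity, the limit law is admissible and satisfies (6).

This proves the converse of Proposition 4. Setting $\Delta R=0$ gives that of Proposition 3, and the bound on $R$ alone gives that of Proposition 2. ∎
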